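\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage{amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\seq}{\subseteq}
\newcommand{\inv}{^{-1}}
\newcommand{\smd}{\mathbin{\triangle}}
\newcommand{\one}{\mathbf{1}}

\title[A short proof of the structure theorem for stable sets]{A short proof of the structure theorem for stable sets in finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We give a short, self-contained proof of Conant's theorem that a $k$-stable subset of a finite group differs in fewer than $\epsilon|H|$ elements from a union of left cosets of a subgroup $H$ of index $\epsilon^{-O_k(1)}$. The proof consists of one greedy construction and two double counts, and needs neither VC-theory nor Ramsey's theorem. It lowers the exponent from triply to doubly exponential in $k$. It also applies to finite stable sets in arbitrary groups, where it requires only small doubling.
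\end{abstract}

\maketitle

\section{Introduction}

Malliaris and Shelah \cite{MS} showed that graphs without large half-graphs have regular partitions with polynomially many parts and no irregular pairs. The corresponding theory for groups began with Terry and Wolf \cite{TW1}. A subset $A$ of a group $G$ is called \textbf{$k$-stable} if one cannot find $a_1,\ldots,a_k,b_1,\ldots,b_k\in G$ for which $a_ib_j\in A$ holds exactly when $i\leq j$. Cosets of subgroups are $2$-stable, and the theme of the subject is that every stable set is close to a union of cosets.

For finite abelian groups, Terry and Wolf \cite{TW2} proved this with error $\epsilon|G|$ and a subgroup of index exponential in $\epsilon^{-O_k(1)}$. Conant, Pillay, and Terry \cite{CPT} treated all finite groups, with the smaller error $\epsilon|H|$, where $H$ is the subgroup, but their bound on the index was ineffective. Conant \cite[Theorem 1.3]{Co} then obtained the smaller error together with a polynomial bound. The purpose of this note is to give a simpler proof of his theorem, in the following explicit form.\footnote{As in \cite{Co}, we always take $0<\epsilon\leq\frac12$.}

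\begin{theorem}[main result]\label{thm:main}
Let $A$ be a $k$-stable subset of a finite group $G$, and let $0<\epsilon\leq\frac12$. Then $G$ has a subgroup $H$ of index at most $\epsilon^{-2^{2^k}}$ such that $|A\smd D|<\epsilon|H|$ for some union $D$ of left cosets of $H$.
\end{theorem}

The bound in \cite{Co} is $O_k(\epsilon^{-N_k})$ with $N_k=k^{2^{2^{2k}}}$, so Theorem \ref{thm:main} also removes one exponential from the exponent.

Let us compare the two proofs. Conant takes $H$ to be an approximate stabilizer $\{x\in G:|Ax\smd A|\leq\eta|G|\}$. Ramsey's theorem shows that the relation $x\in Ay\smd Az$ is stable. An induction using the $\epsilon$-net theorem then locates a gap in the values of $|Ax\smd A|$, which makes $H$ a subgroup for a suitable $\eta$. Haussler's packing lemma \cite{Ha} bounds the index, and a second use of $\epsilon$-nets shows that each coset lies almost inside or almost outside $A$. This last step can be shortened with an averaging lemma of Alon, Fox, and Zhao \cite{AFZ} (see also \cite{CT2}), but one still needs the gap and the packing bound. The later approaches that we know of either use the same tools \cite{KNW} or are not quantitative \cite{CP}.

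We instead take $H$ to be the \emph{exact} stabilizer of a set, so that it is a subgroup from the outset. There are two steps.
\begin{enumerate}[$(1)$]
\item A greedy construction finds a large set $B$ such that every left translate $gB$ lies almost inside or almost outside $A$ (Lemma \ref{lem:good}).
\item Let $E$ be the set of $g$ for which most of $gB$ lies in $A$. One double count shows that $A$ is close to a translate of $E$. Another shows that the stabilizer of $E$ is at least about as large as $B$ (Lemma \ref{lem:count}).
\end{enumerate}
Both steps are proved in full, and no outside result is used.

The first step is known in substance. The set $B$ is \emph{good} in the sense of \cite{MS}, and its existence follows from the splitting argument of that paper together with Hodges' bound \cite{Ho} on trees in stable relations. Terry and Wolf \cite{TW1} used that bound to find good subspaces. We let the error depend on the size of $B$, as is done in the versions of stable graph regularity with functional error \cite{CCP,CT1,TW3}. Our proof merges the splitting argument with the extraction of a half-graph, using a variant of the type trees of \cite{MS,MT}. The second step is modeled on the stabilizer of a generic type in a stable group (see \cite{CPT,HP}). What we believe to be new is the observation that a single good set, with no algebraic structure, already yields the theorem by counting.

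In Section \ref{sec:more} we change the parameters to recover Conant's result on normal subgroups. We also prove the following statement for arbitrary groups.

\begin{theorem}\label{thm:doub}
Let $A$ be a finite nonempty $k$-stable subset of a group $G$, with $|AA\inv|\leq c|A|$, and let $0<\epsilon\leq\frac12$. Then there are a subgroup $H\seq A\inv A$ and sets $D\seq C\seq A$ such that:
\begin{enumerate}[$(i)$]
\item $A\seq CH$ and $|C|\leq (c/\epsilon)^{2^{2^k}}$;
\item $|A\smd DH|<\epsilon|H|$.
\end{enumerate}
\end{theorem}

Martin-Pizarro, Palac\'in, and Wolf \cite{MPW} proved a qualitative result of this kind for sets of small tripling. Conant \cite[Theorem 1.6]{Co} obtained polynomial bounds assuming $|AA\inv A|\leq c|A|$. Our hypothesis is weaker, and it follows from small doubling (see Remark \ref{rem:doub}).

\section{Good sets}

We write $\one_A$ for the indicator function of a set $A$. The following quantity measures how badly $A$ can cut a translate of $B$.

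\begin{definition}
Given a subset $A$ and a finite subset $B$ of a group $G$, set
\[
s_A(B)=\max_{g\in G}\,\min\{|gB\cap A|,\,|gB\setminus A|\}.
\]
\end{definition}

\begin{lemma}\label{lem:good}
Let $A$ be a $k$-stable subset of a group $G$, and let $X\seq G$ be finite. Let $u_0,u_1,u_2,\ldots$ be positive reals with $u_0\leq|X|$. Then there are $0\leq t\leq 2^k-2$ and $B\seq X$ such that $|B|\geq u_t$ and $s_A(B)<u_{t+1}$.
\end{lemma}

\begin{proof}
Suppose not. We construct sets $X=B_0\supseteq B_1\supseteq\cdots\supseteq B_{2^k-1}$ with $|B_t|\geq u_t$, and at each stage we label one new binary word. At stage $0$, label the empty word with any point $x_\emptyset\in X$.

Suppose we have $B_t$, where $t\leq 2^k-2$. Since $s_A(B_t)\geq u_{t+1}$, there is $g\in G$ such that $\one_A(gx)$ takes each of the values $0$ and $1$ for at least $u_{t+1}$ points $x\in B_t$. Let $g$ walk down the binary tree as follows: start at the empty word, and whenever the current word $v$ is labeled, append the digit $\one_A(gx_v)$. Let $w$ be the first unlabeled word reached, and let $e$ be its last digit. Put
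\[
B_{t+1}=\{x\in B_t:\one_A(gx)=1-e\},
\]
and label $w$ with the element $g$ and with any point $x_w\in B_{t+1}$.

In the end $2^k$ words are labeled, each later than its proper prefixes. Only $2^k-1$ words have length less than $k$, so some word $e_1\cdots e_k$ is labeled. For $1\leq j\leq k$, let $g_j$ be the element that walked to $e_1\cdots e_j$. For $1\leq i\leq k+1$, let $x_i$ be the point labeling $e_1\cdots e_{i-1}$. Then
\[
\one_A(g_jx_i)=\begin{cases} e_i&\text{if $i\leq j$,}\\ 1-e_j&\text{if $i>j$.}\end{cases}
\]
Indeed, the first case records the walk of $g_j$. The second holds because $x_i$ was chosen after $g_j$ had been used to shrink the set.

Let $T_j=\{i:g_jx_i\in A\}$ and $P=\{i:e_i=1\}$. The display says that
\[
T_j=P\cap\{1,\ldots,j\}\ \text{ if $j\in P$,}\qquad T_j=P\cup\{j+1,\ldots,k+1\}\ \text{ if $j\notin P$.}
\]
The sets of the first kind are nonempty, strictly increasing in $j$, and contained in $P$. Those of the second kind are strictly decreasing in $j$ and properly contain $P$. So the $T_j$ can be listed as a chain $T_{j_1}\supsetneq\cdots\supsetneq T_{j_k}\neq\emptyset$. Put $a_p=g_{j_p}$, and put $b_q=x_i$ for an index $i$ that lies in $T_{j_q}$ but in no later set of the chain. Then $a_pb_q\in A$ exactly when $p\leq q$, which contradicts $k$-stability.
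\end{proof}

\section{Proof of Theorem \ref{thm:main}}

The next lemma turns a good set into a subgroup. It does not involve stability.

\begin{lemma}\label{lem:count}
Let $A$ and $B$ be subsets of a finite group $G$, with $B\neq\emptyset$. Suppose that $0<\epsilon\leq\frac12$ and $s_A(B)<\epsilon|B|^2/(2|G|)$. Then there are a subgroup $H$ with $|H|>\frac12|B|$ and a union $D$ of left cosets of $H$ such that $|A\smd D|<\epsilon|H|$.
\end{lemma}

\begin{proof}
Write $s=s_A(B)$, and define
\[
E=\{g\in G:|gB\cap A|>\tfrac12|B|\}\quad\text{and}\quad K=\{x\in G:Ex=E\}.
\]
Then $K$ is a subgroup. Moreover, $|gB\setminus A|\leq s$ if $g\in E$, and $|gB\cap A|\leq s$ if $g\notin E$. Counting the pairs $(g,b)\in G\times B$ with $\one_A(gb)\neq\one_E(g)$ therefore gives
\begin{equation}\label{eq:first}
\sum_{b\in B}|Ab\inv\smd E|\leq s|G|<\tfrac12\epsilon|B|^2.
\end{equation}
So we may fix $b\in B$ with $|A\smd Eb|<\frac12\epsilon|B|$.

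If $x\notin K$, then for some $g\in G$ exactly one of $g$ and $gx$ lies in $E$. One of the sets $gB$ and $gxB$ then has at most $s$ points outside $A$, and the other has at most $s$ points inside $A$. Thus $|B\cap xB|=|gB\cap gxB|\leq 2s$. Consequently,
\begin{equation}\label{eq:second}
|B|^2=\sum_{x\in G}|B\cap xB|\leq|K||B|+2s|G|<|K||B|+\epsilon|B|^2,
\end{equation}
and so $|K|>(1-\epsilon)|B|\geq\frac12|B|$.

Let $D=Eb$ and $H=b\inv Kb$. Then $DH=D$, so $D$ is a union of left cosets of $H$. Also $|H|=|K|>\frac12|B|$, and hence $|A\smd D|<\frac12\epsilon|B|<\epsilon|H|$.
\end{proof}

\begin{proof}[\textnormal{\textbf{Proof of Theorem \ref{thm:main}}}]
Apply Lemma \ref{lem:good} with $X=G$ and $u_t=(\epsilon/2)^{2^t-1}|G|$. We obtain $t\leq 2^k-2$ and a set $B$ with $|B|\geq u_t$ and
\[
s_A(B)<u_{t+1}=\frac{\epsilon u_t^2}{2|G|}\leq\frac{\epsilon|B|^2}{2|G|}.
\]
Lemma \ref{lem:count} now provides $H$ and $D$ with $|A\smd D|<\epsilon|H|$ and
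\[
[G:H]<\frac{2|G|}{u_t}\leq(2/\epsilon)^{2^t}\leq\epsilon^{-2^{t+1}}\leq\epsilon^{-2^{2^k}}.\qedhere
\]
\end{proof}

\begin{remark}
The average value of $|B\cap xB|$ is $|B|^2/|G|$, and \eqref{eq:second} is informative only when $2s_A(B)$ is below this average. This is why we need the relative error $s_A(B)/|B|$ to be small compared with the density of $B$, and not merely smaller than $\epsilon$. The price is that the density is roughly squared at each stage of Lemma \ref{lem:good}. Since the number of stages depends only on $k$, the bound remains polynomial in $\epsilon$.
\end{remark}

\section{Normality and doubling}\label{sec:more}

\subsection{Normality}

The numbers $u_t$ in Lemma \ref{lem:good} are arbitrary, so we can make the error as small as we like in terms of the index.

\begin{proposition}\label{prop:decay}
Let $\sigma\colon\{1,2,\ldots\}\to(0,\frac12]$ be non-increasing, and define $m_0=1$ and $m_{t+1}=\lceil 2m_t^2/\sigma(2m_t)\rceil$. If $A$ is a $k$-stable subset of a finite group $G$, then there are a subgroup $H$ of index $m<2m_{2^k-2}$ and a union $D$ of left cosets of $H$ such that $|A\smd D|<\sigma(m)|H|$.
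\end{proposition}

\begin{proof}
Apply Lemma \ref{lem:good} with $X=G$ and $u_t=|G|/m_t$. The resulting $t$ and $B$ satisfy the hypothesis of Lemma \ref{lem:count} with $\epsilon=\sigma(2m_t)$. That lemma gives $H$ of index $m<2m_t$ and $D$ with $|A\smd D|<\sigma(2m_t)|H|\leq\sigma(m)|H|$.
\end{proof}

Two choices of $\sigma$ recover Remark 3.9(2) and Theorem 4.1 of \cite{Co}. Here $\exp^n$ is the $n$-fold iterate of $x\mapsto 2^x$.

\begin{corollary}
Let $A$ be a $k$-stable subset of a finite group $G$, and let $0<\epsilon\leq\frac12$.
\begin{enumerate}[$(a)$]
\item There is a subgroup $H$ of index $m\leq\epsilon^{-O_k(1)}$ such that $s_A(H)<\epsilon|H|/m$.
\item There is a normal subgroup $N$ of index at most $\exp^{O(2^k)}(1/\epsilon)$ such that $|A\smd D|<\epsilon|N|$ for some union $D$ of cosets of $N$.
\end{enumerate}
\end{corollary}

\begin{proof}
For $(a)$, take $\sigma(m)=\epsilon/m$, so that $m_{t+1}=\lceil 4m_t^3/\epsilon\rceil$. Each coset $gH$ is contained in $D$ or disjoint from it, so $s_A(H)\leq|A\smd D|$.

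For $(b)$, take $\sigma(m)=\epsilon/m!$, so that each step of the recursion costs a bounded number of exponentials. Let $N$ be the kernel of the action of $G$ on the left cosets of $H$. Then $N\leq H$ and $[G:N]\leq m!$. So $D$ is a union of cosets of $N$, and $|A\smd D|<\epsilon|G|/m!\leq\epsilon|N|$.
\end{proof}

\subsection{Doubling}

The size of $G$ enters Lemma \ref{lem:count} only as a bound on the number of elements that contribute to the two counts. When $B\seq A$, all such elements lie in $AA\inv$.

\begin{proof}[\textnormal{\textbf{Proof of Theorem \ref{thm:doub}}}]
Let $n=|AA\inv|$. Apply Lemma \ref{lem:good} with $X=A$ and $u_t=(\epsilon/(2c))^{2^t-1}|A|$. Since $n\leq c|A|$, we obtain $t\leq 2^k-2$ and $B\seq A$ with $|B|\geq u_t$ and $s_A(B)<\epsilon|B|^2/(2n)$.

Define $E$ and $K$ as in the proof of Lemma \ref{lem:count}. If $g\notin AA\inv$ then $gB$ is disjoint from $A$, and hence from $B$. So $1\in E\seq AA\inv$, and $K\seq E$ is finite. For the same reason, \eqref{eq:first} and \eqref{eq:second} hold with $n$ in place of $|G|$. That proof therefore gives a finite subgroup $H$ with $|H|>\frac12|B|$, and a nonempty union $D'$ of left cosets of $H$ with $|A\smd D'|<\epsilon|H|$. In particular, $A$ contains more than half of each left coset of $H$ in $D'$.

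Fix one such coset $gH$, and let $A_0=A\cap gH$. For each $h\in H$, the subsets $A_0h$ and $A_0$ of $gH$ must meet, and so $H\seq A\inv A$. Let $C\seq A$ contain exactly one point from each left coset of $H$ that meets $A$. Then $A\seq CH$, and $D=C\cap D'$ satisfies $DH=D'$, which gives $(ii)$. Finally, the sets $aA_0\inv\seq aHg\inv$, for $a\in C$, are pairwise disjoint subsets of $AA\inv$. Hence
\[
|C|\leq\frac{n}{|A_0|}<\frac{4c|A|}{|B|}\leq 4c\,(2c/\epsilon)^{2^t-1}\leq(2c/\epsilon)^{2^t}\leq(c/\epsilon)^{2^{2^k}}.\qedhere
\]
\end{proof}

\begin{remark}\label{rem:doub}
Ruzsa's triangle inequality \cite[Lemma 3.2]{Ta} gives $|A||AA\inv|\leq|AA|^2$. So Theorem \ref{thm:doub} applies, with $c^2$ in place of $c$, whenever $|AA|\leq c|A|$. It also covers sets for which $AA\inv A$ is large. For example, let $A=L\cup\{x\}$, where $L$ is a nontrivial finite subgroup with $L\cap xLx\inv=\{1\}$. As a union of two cosets, $A$ is $k$-stable for an absolute constant $k$ (see \cite[Fact 2.2]{Co}). We have $|AA\inv|\leq3|A|$, while $AA\inv A$ contains the set $Lx\inv L$ of size $|L|^2$.
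\end{remark}

\begin{thebibliography}{99}

\bibitem{AFZ} N. Alon, J. Fox, and Y. Zhao, \emph{Efficient arithmetic regularity and removal lemmas for induced bipartite patterns}, Discrete Anal. (2019), Paper No. 3.

\bibitem{CCP} N. Chavarria, G. Conant, and A. Pillay, \emph{Continuous stable regularity}, arXiv:2111.05435.

\bibitem{Co} G. Conant, \emph{Quantitative structure of stable sets in arbitrary finite groups}, Proc. Amer. Math. Soc. \textbf{149} (2021), 4015--4028.

\bibitem{CP} G. Conant and A. Pillay, \emph{An analytic version of stable arithmetic regularity}, arXiv:2401.14363.

\bibitem{CPT} G. Conant, A. Pillay, and C. Terry, \emph{A group version of stable regularity}, Math. Proc. Cambridge Philos. Soc. \textbf{168} (2020), 405--413.

\bibitem{CT1} G. Conant and C. Terry, \emph{Pseudofinite proofs of the stable graph regularity lemma}, arXiv:2308.16809.

\bibitem{CT2} G. Conant and C. Terry, \emph{Stabilizers and NIP arithmetic regularity}, arXiv:2509.04271.

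\bibitem{Ha} D. Haussler, \emph{Sphere packing numbers for subsets of the Boolean $n$-cube with bounded Vapnik--Chervonenkis dimension}, J. Combin. Theory Ser. A \textbf{69} (1995), 217--232.

\bibitem{Ho} W. Hodges, \emph{Encoding orders and trees in binary relations}, Mathematika \textbf{28} (1981), 67--71.

\bibitem{HP} E. Hrushovski and A. Pillay, \emph{Groups definable in local fields and pseudo-finite fields}, Israel J. Math. \textbf{85} (1994), 203--262.

\bibitem{KNW} U. Kohlenbach, M. Neri, and J. Wei, \emph{Logical metatheorems for abstract spaces axiomatized in positive bounded logic II: Metric spaces and the model-theoretic uniformity principle}, arXiv:2607.15958.

\bibitem{MS} M. Malliaris and S. Shelah, \emph{Regularity lemmas for stable graphs}, Trans. Amer. Math. Soc. \textbf{366} (2014), 1551--1585.

\bibitem{MT} M. Malliaris and C. Terry, \emph{On unavoidable-induced subgraphs in large prime graphs}, J. Graph Theory \textbf{88} (2018), 255--270.

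\bibitem{MPW} A. Martin-Pizarro, D. Palac\'in, and J. Wolf, \emph{A model-theoretic note on the Freiman--Ruzsa theorem}, arXiv:1912.02883.

\bibitem{Ta} T. Tao, \emph{Product set estimates for non-commutative groups}, Combinatorica \textbf{28} (2008), 547--594.

\bibitem{TW1} C. Terry and J. Wolf, \emph{Stable arithmetic regularity in the finite field model}, Bull. Lond. Math. Soc. \textbf{51} (2019), 70--88.

\bibitem{TW2} C. Terry and J. Wolf, \emph{Quantitative structure of stable sets in finite abelian groups}, Trans. Amer. Math. Soc. \textbf{373} (2020), 3885--3903.

\bibitem{TW3} C. Terry and J. Wolf, \emph{Irregular triads in 3-uniform hypergraph regularity}, arXiv:2111.01737.

\end{thebibliography}

\end{document}
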